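\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{remark}[1][Remark]
  {\medbreak\noindent\textbf{#1\enspace}}{\par\medbreak}
\newenvironment{proof}[1][Proof]
  {\medbreak\noindent\emph{#1:\enspace}}{\hfill$\dashv$\par\medbreak}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sing}{\mathcal S}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{New $\Sigma^1_3$ Facts Without Changing Cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract} We answer a question of S.~D.~Friedman: over any model of GCH without $0^\#$, a new $\Sigma^1_3$ sentence can be forced with no change in cofinalities. The sentence is taken from one fixed $\omega$-sequence. If $0^\#$ exists then all of these sentences are true, and over $L[R]$ the extension can be found inside $L[R,0^\#]$. The main step does not need GCH. It gives an $L$-definable $n:\ORD\to\omega$ such that for each $k$ one can force, preserving cofinalities, that $n\ge k$ on a CUB subset of $\lambda^+$ for all singular strong limit cardinals $\lambda$ at once.
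\vspace{2ex}

\noindent
Let $M$ be an inner model of ZFC which does not contain $0^\#$. Friedman \cite{F99} found an $\omega$-sequence of $\Sigma^1_3$ sentences, true if $0^\#$ exists, each of which can be forced over $M$ although they cannot all hold in $M$. His forcing collapses cardinals, and he asked whether cofinalities can be preserved when $M$ satisfies GCH. We show that they can. Throughout, a generic extension is an extension by a tame, definable class forcing, in the sense of \cite{F00}.

\begin{theorem}\label{th:1}
There is a recursive sequence $\langle\varphi_k\mid k\in\omega\rangle$ of $\Sigma^1_3$ sentences, all true if $0^\#$ exists, with the following properties for every inner model $M$ without $0^\#$.
\begin{enumerate}
\item[(a)] Only finitely many $\varphi_k$ hold in $M$.
\item[(b)] If $M$ satisfies GCH, then each $\varphi_k$ holds in a generic extension of $M$ with the same cofinalities as $M$.
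\item[(c)] If $0^\#$ exists and $M=L[R]$ for a real $R$, then the extensions in (b) can be chosen to be inner models of $L[R,0^\#]$.
\end{enumerate}
\end{theorem}

As GCH can be forced without adding $0^\#$ (\cite{F97}, Lemma 2), this implies Theorem 1 of \cite{F99}. The sentences cannot be the old ones. Those say that every limit cardinal of some $L[R]$ is $L$-regular or has a large value under a fixed $L$-definable map into $\omega$, and in a cardinal-preserving extension of $L$ all but finitely many of them fail at $\aleph_\omega$.

Later work on this topic does not control cofinalities. Bagaria and Friedman \cite{BF} showed that $\Sigma^1_3$ absoluteness for class forcing is inconsistent if real parameters are allowed; Corollary~\ref{cor} below is a cofinality-preserving form of this. Friedman, Welch and Woodin \cite{FWW} showed that the Inner Model Hypothesis, which implies the parameter-free form of this absoluteness, yields inner models with many measurable cardinals and is consistent relative to a Woodin cardinal with an inaccessible above it. So some smallness assumption on $M$ is needed in Theorem~\ref{th:1}.

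We replace the CUB class of \cite{F99} by CUB subsets of the successors of singular cardinals. These are supplied by the next theorem, in which GCH is not assumed.

\begin{theorem}\label{th:2}
There is an $L$-definable $n:\ORD\to\omega$ with the following properties for every inner model $M$ without $0^\#$.
\begin{enumerate}
\item[(a)] In $M$, for each singular cardinal $\lambda$ there is a $k$ such that $\{\alpha<\lambda^+\mid n(\alpha)<k\}$ is stationary.
\item[(b)] For each $k$ there is a generic extension $M[G]$, with the same cofinalities as $M$, in which $\{\alpha<\lambda^+\mid n(\alpha)<k\}$ is non-stationary for every singular strong limit cardinal $\lambda$.
\item[(c)] If $0^\#$ exists and $M=L[R]$ for a real $R$, then $R^\#\in L[R,0^\#]$, and $G$ can be chosen definably in $L[R^\#]$ so that the $R$-indiscernibles are indiscernibles for $\langle M[G],G,R\rangle$.
\end{enumerate}
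\end{theorem}

\begin{remark}
The rank $m$ below is that of \cite{F99}, and Lemmas~\ref{lem:rank} and \ref{lem:good} adapt the descent argument given there. Shooting a CUB through a fat subset of a single $\lambda^+$ goes back to \cite{AS}. Controlling many suprema by one collapsing structure is familiar from mutual stationarity in $L$ \cite{FM} and from squares with scales \cite{DJS,SS}. The generic in (c) is built by the method of \cite{BJW,F00}. The new ingredient is the invariant $s$, which lets the descent run at all coordinates of a condition simultaneously.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We define $n$ in $L$. Let $\langle C_\beta\rangle$ be Jensen's global $\square$-sequence. Thus for each singular limit ordinal $\beta$, $C_\beta$ is CUB in $\beta$ and $\ot C_\beta<\beta$, and each limit point $\bar\beta<\beta$ of $C_\beta$ is singular with $C_{\bar\beta}=C_\beta\cap\bar\beta$. Put $m(\beta)=m(\ot C_\beta)+1$ for singular limit $\beta$, and $m(\beta)=0$ otherwise.

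Write $J_\rho$ for the level of the Jensen hierarchy of height $\rho$. A \emph{reduct} is a structure $\langle J_{\rho_i},\in,U_i\rangle$, where $i<\omega$ and $\rho_i$, $U_i$ are the $\Sigma_i$ projectum and standard code of some $J_\beta$; for $i=0$ this is $J_\beta$ itself. For an amenable $\B=\langle J_\rho,\in,U\rangle$, let $h^\B(X)$ be the $\Sigma_1$ hull of $X$ in $\B$, formed with the canonical Skolem function.

Let $\lambda$ be an uncountable cardinal. A \emph{$\lambda$-structure} is a reduct $\B$ of height $\rho>\lambda$ such that $\B=h^\B(\lambda\cup p)$ for some finite set $p$ of ordinals. Its \emph{index} is the $\lambda^+$ of $J_\rho$, or $\rho$ if $\lambda$ is the largest cardinal of $J_\rho$. We use three standard facts from the proof of $\square$ (see \cite{J72}, or \cite{De}, Chapter VI).
\begin{enumerate}
\item[(F1)] An amenable $\langle J_{\bar\rho},\in,\bar U\rangle$ which embeds $\Sigma_0$-elementarily into a reduct is itself a reduct.
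\item[(F2)] A $\lambda$-structure is determined by its index, and every $\alpha<\lambda^+$ with $J_\alpha\prec J_{\lambda^+}$ is an index. (The structure is the $i$th reduct of the last level in which $\alpha$ is $\lambda^+$, where $\rho_{i+1}\le\lambda<\rho_i$.)
\item[(F3)] The index and the height of a $\lambda$-structure have the same cofinality.
\end{enumerate}

Wellorder the finite sets of ordinals by $a<b$ iff $\max(a\triangle b)\in b$, and let $a_\zeta$ be the $\zeta$th such set. The finite subsets of any ordinal form an initial segment, and those of $\lambda$ are the $a_\zeta$ with $\zeta<\lambda$. For a finite set $r$ of ordinals of $\B$, let
\[
\sigma(\B,r)=\text{the least $\gamma$ such that }\bigcup_{\zeta<\gamma}h^\B(a_\zeta\cup r)\text{ is cofinal in the ordinals of }\B .
\]
Suppose that $\alpha$ is the index of the $\lambda$-structure $\B=\B(\alpha)$; note that $\lambda=|\alpha|$. Let $p(\alpha)$ be the least $p$ with $h^\B(\lambda\cup p)=\B$, and let $q(\alpha)$ be the least $q$ with $h^\B((\lambda+1)\cup q)=\B$. Define
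\[
s(\alpha)=\sigma(\B,q(\alpha)),\qquad s^*(\alpha)=\sigma(\B,p(\alpha)),\qquad n(\alpha)=m(s(\alpha)).
\]
Thus $s^*(\alpha)\le\lambda$. If $\alpha$ is not an index, put $n(\alpha)=0$. These definitions are local: for each uncountable $L$-cardinal $\kappa$, they define $n\res\kappa$ in $L_\kappa$.

Part (a) holds because $\lambda^+$ is not a countable union of non-stationary sets.

For (b), fix $k$ and work in $M$. The argument will allow an additional predicate for which $M$ satisfies Replacement. By the Covering Theorem, an $L$-regular $\beta\ge\omega_2$ satisfies $\cf\beta=|\beta|$. Also, each singular cardinal $\lambda$ is $L$-singular and satisfies $\lambda^+=(\lambda^+)^L$, and $2^\lambda=\lambda^+$ if $\lambda$ is a strong limit.

Let $\Sing$ be the class of singular strong limit cardinals. A set $X\subseteq\Sing$ is \emph{Easton} if $X\cap\iota$ is bounded in $\iota$ for each inaccessible $\iota$. A condition in $P$ is a function $u$ on an Easton set such that each $u(\lambda)$ is a nonempty, closed, bounded subset of the interval $(\lambda,\lambda^+)$, all of whose limit points $\alpha$ satisfy $n(\alpha)\ge k$. A condition is extended by enlarging its domain and end extending its values. For regular $\nu$ we factor $P$ as $P({<}\nu)\times P({>}\nu)$, according to whether $\lambda<\nu$ or $\lambda>\nu$.

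The main task is to prove the following.
\begin{enumerate}
\item[$(*)$] If $\nu$ is an infinite regular cardinal and $\langle\Delta_i\mid i<\nu\rangle$ is a definable sequence of open dense subclasses of $P({>}\nu)$, then each $u_0\in P({>}\nu)$ has an extension in $\bigcap_i\Delta_i$.
\end{enumerate}
Fix $\nu$, $\langle\Delta_i\rangle$ and $u_0$. Let $\Sing_\nu=\Sing\setminus\nu$, and let $\F$ be the class of functions $f$ on Easton subsets of $\Sing_\nu$ with $f(\lambda)<\lambda^+$ for all $\lambda\in\dom f$. We begin with two consequences of covering.

\begin{lemma}\label{lem:rank}
Let $\kappa$ be regular and uncountable, let $E\subseteq\kappa$ be CUB, and let $b:E\cup\{\kappa\}\to\ORD$ be increasing and continuous. Then for CUB many $\xi\in E$ we have $m(b(\xi))\ge m(b(\kappa))$, with strict inequality if $\xi\ge\omega_2$ and $\cf\xi<|\xi|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
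We use induction on $m(b(\kappa))$. Suppose it is $0$. For CUB many $\xi$ we have $b(\xi)\ge\xi$ and $\cf b(\xi)=\cf\xi$. If also $\xi\ge\omega_2$ and $\cf\xi<|\xi|$, then $b(\xi)$ is $L$-singular, so $m(b(\xi))>0$.

Otherwise $\beta=b(\kappa)$ is $L$-singular. The set $E'$ of $\xi\in E$ such that $b(\xi)$ is a limit point of $C_\beta$ is CUB. On $E'\cup\{\kappa\}$ the function $b'(\xi)=\ot(C_\beta\cap b(\xi))$ is increasing and continuous, and $m(b(\xi))=m(b'(\xi))+1$. Apply the induction hypothesis to $b'$.
\end{proof}

\begin{lemma}\label{lem:bound}
For each $f\in\F$ there is a function $g\in L$ such that $f(\lambda)\le g(\lambda)<\lambda^+$ for all $\lambda\in\dom f$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
We use induction on the ordertype of $\dom f$; only the limit case needs proof. Then $\delta=\sup\dom f$ is singular, as $\dom f$ is Easton. Take $\langle\delta_j\mid j<\cf\delta\rangle$ cofinal in $\delta$, and take $g_j$ as required for $f\res\delta_j$. By covering, all the $g_j$ belong to a constructible set $Z$ of functions with $|Z|<\delta$. For $\lambda<\delta$ put
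\[
g(\lambda)=\sup\{g'(\lambda)\mid g'\in Z,\ g'(\lambda)<(\lambda^+)^L\}.
\]
Then $g\in L$, and $g$ is as required at each $\lambda\in\dom f$ above $|Z|$. Choose $\delta_j>|Z|$ and replace $g$ by $g_j$ below $\delta_j$.
\end{proof}

Put $\kappa_{-1}=\nu$ and $\kappa_j=(2^{\kappa_{j-1}})^+$ for $j\ge0$. Every strong limit cardinal above $\nu$ exceeds all the $\kappa_j$. Choose $\theta=\beth_\theta$ of cofinality greater than $\kappa_k$ such that $u_0\in V_\theta$ and each $\Delta_i\cap V_\theta$ is dense in $P({>}\nu)\cap V_\theta$. Let $\M$ be $\langle V_\theta,\in\rangle$, expanded by a wellordering, a predicate for $\langle\Delta_i\cap V_\theta\mid i<\nu\rangle$, and constants for $\nu$ and $u_0$.

For $N\prec\M$ of size at most $\kappa_k$, define $\chi_N$ on $\bigcup\{\dom f\mid f\in\F\cap N\}$ by
\[
\chi_N(\lambda)=\sup\{f(\lambda)\mid f\in\F\cap N,\ \lambda\in\dom f\}.
\]
Then $\chi_N\in\F$. If $\mu\in\Sing_\nu\cap N$, then $\chi_N(\mu)=\sup(N\cap\mu^+)$, and by (F2) this is the index of a $\mu$-structure. Note that $\dom\chi_N$ also contains cardinals which are not in $N$.

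For $0\le j\le k$, a \emph{$j$-chain} is a continuous increasing sequence $\langle N_\xi\mid\xi\le\kappa_j\rangle$ of elementary submodels of $\M$ such that, for $\xi<\kappa_j$, we have $|N_\xi|<\kappa_j$, $N_\xi\cap\kappa_j\in\kappa_j$ and $N_\xi\in N_{\xi+1}$. We write $\chi_\xi$ for $\chi_{N_\xi}$. In a $j$-chain,
\begin{equation}\label{eq:closure}
\text{every subset of $N_\xi$ of size at most $\kappa_{j-1}$ belongs to $N_{\xi+1}$,}
\end{equation}
because the collection of these subsets belongs to $N_{\xi+1}$ and has size less than $\kappa_j$.

\begin{lemma}\label{lem:key}
Let $\langle N_\xi\mid\xi\le\kappa\rangle$ be a $j$-chain, let $\mu\in\Sing_\nu\cap N_\kappa$, and put $\alpha_\xi=\sup(N_\xi\cap\mu^+)$. There is a CUB $E_\mu\subseteq\kappa$ such that:
\begin{enumerate}
\item[(i)] $s(\alpha_\xi)$ and $s^*(\alpha_\xi)$ are increasing and continuous functions of $\xi\in E_\mu\cup\{\kappa\}$.
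\item[(ii)] If $\xi\in E_\mu$, $\lambda\in\dom\chi_\xi$ and $\sup(N_\xi\cap\mu)\le\lambda<\mu$, then $\chi_\xi(\lambda)$ is an index and $s(\chi_\xi(\lambda))=s^*(\alpha_\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\alpha=\alpha_\kappa$, $\B=\B(\alpha)=\langle J_\rho,\in,U\rangle$, $p=p(\alpha)$ and $q=q(\alpha)$. By (F3), $\cf\rho=\cf\alpha=\kappa$. Fix a continuous increasing sequence $\langle\tau_\xi\mid\xi<\kappa\rangle$ of limit ordinals cofinal in $\rho$. Let $\B_\xi$ be the restriction of $\B$ to $J_{\tau_\xi}$, and write $h$, $h_\xi$ for the hull operators of $\B$, $\B_\xi$. The hulls $h_\xi(X)$ increase continuously to $h(X)$.

For $r\in\{p,q\}$ put $\gamma^r=\sigma(\B,r)$, and let $T^r(\gamma)$ be the supremum of the ordinals in $\bigcup_{\zeta<\gamma}h(a_\zeta\cup r)$. The function $T^r$ is monotone and continuous, and first takes the value $\rho$ at $\gamma^r$. Each $h(a_\zeta\cup r)$ is countable, so $\gamma^r$ is a limit ordinal of cofinality $\kappa$. Fix a continuous increasing sequence $\langle\gamma^r_\xi\mid\xi<\kappa\rangle$ cofinal in $\gamma^r$.

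There is a CUB $E\subseteq\kappa$ such that for each $\xi\in E$:
\begin{enumerate}
\item[(A)] $\mu\in N_\xi$; $\B_\xi$ is amenable and contains $\mu,p,q$; and each ordinal below $\min(\alpha,\tau_\xi)$ has size at most $\mu$ in $J_{\tau_\xi}$.
\item[(B)] $h_\xi(\mu\cup p)=h_\xi((\mu+1)\cup q)$, and this hull meets $\alpha$ in $\alpha_\xi$.
\item[(C)] For $r\in\{p,q\}$, $T^r(\gamma^r_\xi)=\tau_\xi$ and $T^r(\gamma)<\tau_\xi$ for $\gamma<\gamma^r_\xi$.
\end{enumerate}
Clauses (A) and (C) are closure conditions. The two hulls in (B) agree once $J_{\tau_\xi}$ contains witnesses to $\mu,q\in h(\mu\cup p)$ and $p\in h((\mu+1)\cup q)$. The hull has size $\mu$ in $J_\rho$, so by (A) it meets $\alpha$ in an ordinal less than $\alpha$. These ordinals converge continuously to $\alpha$, and hence equal $\alpha_\xi$ for CUB many $\xi$.

Let $\xi\in E$. For $\zeta<\gamma^r_\xi$, the hull $h(a_\zeta\cup r)$ is $\Sigma_1$-elementary in $\B$ and by (C) is contained in $J_{\tau_\xi}$, so it equals $h_\xi(a_\zeta\cup r)$. Therefore $\sigma(\B_\xi,r)=\gamma^r_\xi$.

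Now let $(\delta,r)$ be one of
\[
(\mu,p),\qquad(\mu+1,q),\qquad(\lambda+1,p)\ \text{ with }\lambda\in\Sing,\ \gamma^p_\xi\le\lambda<\mu .
\]
Let $Y=h_\xi(\delta\cup r)$ and let $\pi:Y\to\bar\B$ be the transitive collapse. Then $\bar\B$ is amenable and $\pi^{-1}$ is $\Sigma_0$-elementary into $\B$, so $\bar\B$ is a reduct by (F1). We make two observations.

First, $\pi(r)$ is the least finite set of ordinals which, together with $\delta$, generates $\bar\B$. For if $\pi(r')$ did so with $r'<r$, then $r\in h_\xi(\delta\cup r')\subseteq h(\delta\cup r')$. As $\delta\le\mu$ when $r=p$, this would contradict the minimality of $p$ or of $q$.

Second, $\sigma(\bar\B,\pi(r))=\gamma^r_\xi$. Indeed, in each of the three cases $a_\zeta\subseteq\delta$ for all $\zeta<\gamma^r_\xi$. So $\pi$ fixes these $a_\zeta$ and carries $h_\xi(a_\zeta\cup r)$ onto $h^{\bar\B}(a_\zeta\cup\pi(r))$. In particular $Y$ is cofinal in $\tau_\xi$, and the equality follows from $\sigma(\B_\xi,r)=\gamma^r_\xi$.

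In the first two cases, (A) and (B) show that $\bar\B$ is a $\mu$-structure of index $\alpha_\xi$. By (F2) it is $\B(\alpha_\xi)$, and the two observations give
\[
p(\alpha_\xi)=\pi(p),\quad q(\alpha_\xi)=\pi(q),\quad s^*(\alpha_\xi)=\gamma^p_\xi,\quad s(\alpha_\xi)=\gamma^q_\xi .
\]
This proves (i) on $E\cup\{\kappa\}$. In the third case, an ordinal of $Y$ has size at most $\lambda$ in $Y$ iff it is less than $\lambda^+$. So $Y\cap\lambda^+$ is an ordinal, and $\bar\B$ is the $\lambda$-structure with this index. The observations give $q(Y\cap\lambda^+)=\pi(p)$ and
\begin{equation}\label{eq:same}
s(Y\cap\lambda^+)=\gamma^p_\xi=s^*(\alpha_\xi).
\end{equation}

Let $E_\mu$ be the set of limit points of $E$ below $\kappa$, and let $\xi,\lambda$ be as in (ii). For $\eta\in E\cap\xi$ we have $\alpha_\eta\in N_\xi$. Hence $\B(\alpha_\eta)$, $p(\alpha_\eta)$ and $\gamma^p_\eta=s^*(\alpha_\eta)$ belong to $N_\xi$. As $\gamma^p_\eta<\gamma^p\le\mu$, it follows that $\gamma^p_\xi\le\sup(N_\xi\cap\mu)\le\lambda$. So (\ref{eq:same}) applies to $Y=h_\xi((\lambda+1)\cup p)$, and it remains to show that $Y\cap\lambda^+=\chi_\xi(\lambda)$.

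For $\eta\in E\cap\xi$ and $\lambda'\in\Sing_\nu\cap\mu$ put
\[
g_\eta(\lambda')=h^{\B(\alpha_\eta)}\bigl((\lambda'+1)\cup p(\alpha_\eta)\bigr)\cap\lambda'^+ ,
\]
an ordinal less than $\lambda'^+$. Then $g_\eta\in N_\xi$. The collapse onto $\B(\alpha_\eta)$ fixes the ordinals up to $\mu$, so $g_\eta(\lambda)=h_\eta((\lambda+1)\cup p)\cap\lambda^+$. Thus $Y\cap\lambda^+=\sup_\eta g_\eta(\lambda)$.

Let $f\in\F\cap N_\xi$ with $\lambda\in\dom f$. The restriction of $g_\eta$ to $\mu\cap\dom f$ belongs to $\F\cap N_\xi$, so $g_\eta(\lambda)\le\chi_\xi(\lambda)$. Conversely, Lemma~\ref{lem:bound} and elementarity give a constructible $g\subseteq\mu\times\mu$ in $N_\xi$ which bounds $f\res\mu$ as in that lemma. Then $g\in J_{\alpha_\eta}$ for some $\eta\in E\cap\xi$. So $g\in h^{\B(\alpha_\eta)}(a\cup p(\alpha_\eta))$ for some finite $a\subseteq\mu$. By elementarity we may take $a\in N_\xi$, and then $a\subseteq\lambda$. Hence both $g$ and $\lambda$ lie in the hull which defines $g_\eta(\lambda)$, and $f(\lambda)\le g(\lambda)<g_\eta(\lambda)$.
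\end{proof}

\begin{lemma}\label{lem:good}
There are a $0$-chain $\langle N_\xi\mid\xi\le\kappa_0\rangle$ and a CUB $E\subseteq\kappa_0$ such that $n(\chi_\xi(\lambda))\ge k$ for all $\xi\in E$ and all $\lambda\in\dom\chi_\xi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Say that $N$ has \emph{depth $d$} if $m(s(\chi_N(\mu)))\ge d$ and $m(s^*(\chi_N(\mu)))\ge d$ for all $\mu\in\Sing_\nu\cap N$. Suppose that the last model of a $j$-chain has depth $d$. Apply Lemma~\ref{lem:rank} to the functions of Lemma~\ref{lem:key}(i) for each $\mu$, and take a diagonal intersection. This gives a CUB set of $\xi<\kappa_j$ such that:
\begin{itemize}
\item $\xi\in E_\mu$ for every $\mu\in\Sing_\nu\cap N_\xi$;
\item $N_\xi$ has depth $d$, and has depth $d+1$ if $\xi\ge\omega_2$ and $\cf\xi<|\xi|$.
\end{itemize}

If $j>0$, we use this to obtain a $(j-1)$-chain whose last model has depth $d+1$. Write $\kappa=\kappa_{j-1}$. Since $\kappa_j>\kappa^+$, the CUB set contains some $\xi>\kappa^+$ of cofinality $\kappa$, and $N_\xi$ has depth $d+1$. We have $\kappa\subseteq N_\xi$, and by (\ref{eq:closure}) every subset of $N_\xi$ of size less than $\kappa$ belongs to $N_\xi$.

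Take $\langle\eta_i\mid i<\kappa\rangle$ cofinal in $\xi$. Let $N'_0$ be the least elementary submodel of $\M$ whose intersection with $\kappa$ is an ordinal. Let $N'_{i+1}$ be the least such submodel containing $N'_i\cup\{N'_i,N_{\eta_i}\}$, and take unions at limits. By induction each $N'_i$, $i<\kappa$, is a subset of $N_\xi$ of size less than $\kappa$, and hence an element of $N_\xi$. So this is a $(j-1)$-chain with $N'_\kappa\subseteq N_\xi$. For $\mu\in\Sing_\nu\cap N'_\kappa$, each $\sup(N_{\eta_i}\cap\mu^+)$ belongs to $N'_\kappa$, so $\sup(N'_\kappa\cap\mu^+)=\sup(N_\xi\cap\mu^+)$. Thus $N'_\kappa$ has depth $d+1$.

The last model of any $k$-chain has depth $0$. After $k$ steps we reach a $0$-chain whose last model has depth $k$. Let $E$ be the CUB set obtained above for this chain, and let $\xi\in E$ and $\lambda\in\dom\chi_\xi$.

If $\lambda\in N_\xi$, then $n(\chi_\xi(\lambda))\ge k$ because $N_\xi$ has depth $k$. Otherwise choose an Easton set $X\in N_\xi$ containing $\lambda$, and let $\mu$ be the least ordinal of $N_\xi$ above $\lambda$. As $\sup(X\cap\mu)$ belongs to $N_\xi$ and is at least $\lambda$, it equals $\mu$. So $\mu$ is a strong limit cardinal, and it is singular because $X$ is Easton. Now Lemma~\ref{lem:key}(ii) gives $n(\chi_\xi(\lambda))=m(s^*(\chi_\xi(\mu)))\ge k$.
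\end{proof}

We can now prove $(*)$. With the chain and the set $E$ of Lemma~\ref{lem:good}, we build a descending sequence of conditions $u_i\in N_{\kappa_0}$ and a continuous increasing sequence of ordinals $\xi_i\in E$, for $i\le\nu$. Begin with $u_0$ and $\xi_0=\min E$. Given $u_i$ and $\xi_i$, choose $\xi_{i+1}>\xi_i$ in $E$ with $u_i\in N_{\xi_{i+1}}$. Then choose $u_{i+1}\le u_i$ in $\Delta_i\cap N_{\kappa_0}$ such that $\max u_{i+1}(\lambda)>\chi_{\xi_i}(\lambda)$ for every $\lambda\in\dom\chi_{\xi_i}$. This is possible because $\chi_{\xi_i}\in\F\cap N_{\kappa_0}$ and isolated points may be added freely to a condition.

Let $i$ be a limit. For $l<i$, the function $\lambda\mapsto\max u_l(\lambda)$ belongs to $\F\cap N_{\xi_i}$. So by construction the domains of the $u_l$ have union $\dom\chi_{\xi_i}$, and $\sup_{l<i}\max u_l(\lambda)=\chi_{\xi_i}(\lambda)$ for each $\lambda$ in that union. By Lemma~\ref{lem:good},
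\[
u_i(\lambda)=\bigcup_{l<i}u_l(\lambda)\cup\{\chi_{\xi_i}(\lambda)\}
\]
defines a condition, and it belongs to $N_{\kappa_0}$ by (\ref{eq:closure}). The condition $u_\nu$ witnesses $(*)$.

Next, $|P({<}\nu)|\le\nu$ for each regular $\nu$. To see this, assume $\Sing\cap\nu\neq\emptyset$ and let $\delta=\sup(\Sing\cap\nu)$. If $\delta$ is inaccessible then $P({<}\nu)\subseteq H_\delta$. Otherwise $P({<}\nu)\subseteq H_{\delta^+}$, which has size $2^\delta=\delta^+\le\nu$. Together with $(*)$, the usual argument for Easton products (\cite{F00}, Chapter 2) now shows that $P$ is tame and that, for generic $G$,
\begin{equation}\label{eq:factor}
\text{every $\nu$-sequence of ordinals in $M[G]$ belongs to $M[G({<}\nu)]$.}
\end{equation}
As $P({<}\nu)$ is $\nu^+$-cc, cofinalities are preserved. For $\lambda\in\Sing$ the set $K_\lambda=\bigcup_{u\in G}u(\lambda)$ is CUB in $\lambda^+$, and $n\ge k$ on its limit points. This proves (b).

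We turn to (c). Suppose that $R^\#\notin L[R,0^\#]$, and let $\lambda$ be the $\aleph_\omega$ of this model. Covering over $L[R]$, followed by covering over $L$ inside $L[R]$, shows that its $\lambda^+$ is $(\lambda^+)^L$. This is impossible in a model containing $0^\#$. So $R^\#\in L[R,0^\#]$.

Work in $L[R^\#]$, and let $I$ be the CUB class of $R$-indiscernibles. For $i\in I$, let $i_1<i_2<\cdots$ be the next elements of $I$, and let $P_i$ be the part of $P$ with coordinates between $i$ and $i_1$. Each subset of $P_i$ in $L[R]$ has the form $t(\vec\beta,i_1,\dots,i_e)$, with $t$ a Skolem term of $\langle L[R],R\rangle$ and $\vec\beta\le i$. List the terms as $t_1,t_2,\dots$, where $t_e$ uses at most $e$ indiscernibles above $i$.

By $(*)$, the intersection of all open dense subsets of $P_i$ of the form $t_e(\vec\beta,i_1,\dots,i_e)$, $\vec\beta\le i$, is dense. Let $u^i_0$ be the trivial condition, and let $u^i_e$ be the $L[R]$-least extension of $u^i_{e-1}$ in this intersection. The $u^i_e$ generate a $P_i$-generic $G_i$ over $L[R]$. Moreover $u^i_e=w_e(i,i_1,\dots,i_e)$ for a term $w_e$ independent of $i$. Since $u^i_e\in L_{i_1}[R]$, remarkability shows that this value is unchanged when $i_1,\dots,i_e$ are replaced by any increasing tuple from $I$ above $i$.

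Choose also a $P({<}\min I)$-generic $G_-$ over $L[R]$; only countably many dense sets have to be met. Every element of $I$ is Mahlo in $L[R]$, so the domain of a condition meets only finitely many of the intervals $(i,i_1)$. Let $G$ be the filter of conditions whose parts lie in $G_-$ and in the $G_i$.

By induction on $i\in I$, $G({<}i)$ is generic. At successor steps, $G({<}i)$ and $G_i$ are mutually generic, since $|P({<}i)|\le i$ and any $i$ open dense subsets of $P_i$ have dense intersection. At a limit $i$ of $I$, the forcing $P({<}i)$ is $i$-cc, so each maximal antichain is contained in an earlier $P({<}j)$. As $L_i[R]\prec L[R]$ for $i\in I$, it follows that $G$ meets every $L[R]$-definable dense class.

An order-preserving map $\pi:I\to I$ extends to an elementary embedding of $L[R]$ into itself. This embedding fixes the elements of $G_-$ and sends $u^i_e$ to $u^{\pi(i)}_e$. So it maps $G$ into $G$ and lifts to $\langle L[R][G],G,R\rangle$. Any two increasing tuples from $I$ of the same length can be sent to a common tuple by such maps. Hence $I$ is a class of indiscernibles for this structure.
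\end{proof}

\begin{remark}
The class forcing of \cite{F99} cannot be used for (c). It adds no sets, so a generic definable in $L[R,0^\#]$ would give, in $L[R]$, a CUB subset of some $i\in I$ on which $m$ takes no value in $[1,k]$. If this happened for every $k$, then by indiscernibility and countable intersection $L[R]$ would contain a CUB set of $L$-regulars in $i$, contrary to covering.
\end{remark}

To pass to $\Sigma^1_3$ sentences we use David's trick \cite{Da}, in the general form given in \cite{FD}, relativized to a real $R$. Given a sentence $\varphi$, call $A\subseteq\ORD$ \emph{$\varphi$-suitable} if $\langle L[A],A\rangle\models\mathrm{ZFC}$ and, for every infinite cardinal $\kappa$ of $L[A]$, we have $H_\kappa^{L[A]}=L_\kappa[A]$ and $\langle L_\kappa[A],A\cap\kappa\rangle\models\varphi$. The result is that there is a $\Pi^1_2$ formula $\psi(R,S)$, obtained effectively from $\varphi$ alone, such that:
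\begin{enumerate}
\item[(D1)] If $\psi(R,S)$ holds, then some $\varphi$-suitable class is definable over $L[R,S]$.
\item[(D2)] If $A$ is $\varphi$-suitable, $R\in L[A]$ and $R^\#$ does not exist in $L[A]$, then a tame, cofinality-preserving, $\langle L[A],A\rangle$-definable forcing adds a real $S$ with $\psi(R,S)$.
\item[(D3)] If in addition $R^\#$ exists and the $R$-indiscernibles are indiscernibles for $\langle L[A],A,R\rangle$, then such a generic $S$ can be found in $L[A,R^\#]$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $\Phi_k$ say: for every singular cardinal $\lambda$ whose successor exists, $n\ge k$ on some CUB subset of $\lambda^+$. Let $\psi_k$ be the associated $\Pi^1_2$ formula, and let $\varphi_k$ be $\exists R\,\exists S\,\psi_k(R,S)$.

(a) Let $\lambda=\aleph_\omega^M$, and suppose that $\varphi_k$ holds in $M$. By (D1), $M$ has an inner model $L[A]$ with $A$ $\Phi_k$-suitable. By covering, $\lambda$ is singular in $L[A]$ and has the same successor there as in $M$. Since $\Phi_k$ holds in the $H_{\lambda^{++}}$ of $L[A]$, which computes $n\res\lambda^+$ correctly, $M$ contains a CUB subset of $\lambda^+$ on which $n\ge k$. By Theorem~\ref{th:2}(a) this fails for all large $k$.

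(b) We first arrange that $M=L[A_0]$, with $H_\kappa^M=L_\kappa[A_0]$ for every infinite cardinal $\kappa$. If $M=L[R]$, take $A_0=R$. In general, force with the initial segments of such a class. These can be extended arbitrarily far by GCH, and they are closed under unions of chains, so no sets are added.

Let $G$ be generic over $\langle M,A_0\rangle$ for the forcing $P$ of Theorem~\ref{th:2}, and put
\[
A=\{2\beta\mid\beta\in A_0\}\cup\{2\beta+1\mid\beta\in K_\lambda\text{ for some }\lambda\in\Sing\}.
\]
We check by induction on infinite cardinals $\nu$ that each $x\subseteq\nu$ in $M[G]$ belongs to $L_{\nu^+}[A]$. If $\nu$ is regular, then by (\ref{eq:factor}) $x$ has a $P({<}\nu)$-name in $H^M_{\nu^+}=L_{\nu^+}[A_0]$. Also $G({<}\nu)\in L_{\nu^+}[A]$, since it consists of the conditions whose values are initial segments of the $K_\lambda$. So $x\in L_{\nu^+}[A]$. If $\nu$ is singular, then the proper initial segments of $x$ lie in $L_\nu[A]$, so $x$ is coded over $L_\nu[A]$ by a $(\cf\nu)$-sequence of ordinals below $\nu$. This sequence has a $P({<}\cf\nu)$-name in $H^M_{\nu^+}$, and we conclude as before.

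Thus $M[G]=L[A]$ and $H_\kappa^{L[A]}=L_\kappa[A]$ for every infinite cardinal $\kappa$. By GCH every singular cardinal is in $\Sing$, so $A$ is $\Phi_k$-suitable. The successor of $\aleph_\omega$ is still computed correctly by $L$, so $0^\#$ does not exist in $L[A]$, and neither does the sharp of any real. By (D2), $\varphi_k$ holds in a further cofinality-preserving generic extension.

(c) Take $A_0=R$ and choose $G$ as in Theorem~\ref{th:2}(c). Then $A$ is definable in $L[R^\#]$, and the $R$-indiscernibles are indiscernibles for $\langle L[A],A,R\rangle$. Now apply (D3).

Finally, if $0^\#$ exists, then (c) with $M=L$ shows that each $\varphi_k$ holds in an inner model. By Shoenfield absoluteness it is true.
\end{proof}

With a real parameter, no assumption about sharps is needed.

\begin{corollary}\label{cor}
Every model $M$ of $\mathrm{ZFC}+\mathrm{GCH}$ has a cofinality-preserving generic extension satisfying a $\Sigma^1_3$ sentence, with a real parameter from $M$, which is false in $M$.
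\end{corollary}

\begin{proof}
If some real $x$ has no sharp in $M$, use Theorem~\ref{th:1}(a) and (b) relativized to $x$.

Otherwise, force with the reverse Easton iteration which adds a CUB set of singular ordinals to each inaccessible $\kappa$ by initial segments. Stage $\kappa$ has size $\kappa$ and has a $\gamma$-closed dense subset for each $\gamma<\kappa$, so GCH and cofinalities are preserved. By Jensen's Coding Theorem \cite{BJW}, a further cofinality-preserving extension has the form $L[R]$, and it has no Mahlo cardinals. Apply (D2) with $A=R$ and with $\varphi$ the sentence ``there is no Mahlo cardinal''. We obtain an extension satisfying $\exists R\,\exists S\,\psi(R,S)$. This sentence is false in $M$ by (D1), since for reals $R,S$ of $M$ the model $L[R,S]$ has Mahlo cardinals, and these are Mahlo in each of its inner models.
\end{proof}

\begin{remark}[Question]
Is Theorem~\ref{th:1}(b) true without GCH? We have not been able to decide this. By Theorem~\ref{th:2} the CUB sets can be added at singular strong limit cardinals without it, and the hypothesis enters only when the model is coded by a real. That step would have to be replaced, because a model in which GCH fails has no cardinal-preserving extension of the form $L[S]$ with $S$ a real.
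\end{remark}

\end{document}
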